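\documentclass{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage[ruled,lined]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}

\newtheorem{thm}{Theorem}
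\newtheorem{cor}{Corollary}

\title{The Complexity of Full Conformal Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the worst-case complexity of full conformal prediction with the lasso in terms of one number, the leverage $\kappa=\bx^T(\bX^T\bX)^{-1}\bx$ of the test point. For $\kappa\le1$ the prediction set is computable exactly in polynomial time. For $\kappa$ arbitrarily close above $1$, its length is \#P-hard to compute and the length of its convex hull is NP-hard to approximate within any exponential factor, even for nearly orthogonal designs. Beyond this threshold we find the best guarantee available in polynomial time. With $n$ training samples, bisection returns an interval that contains the level-$\alpha$ set and lies in the convex hull of the set at level $\alpha-(\lceil\kappa\rceil-1)/(n+1)$. The integer $\lceil\kappa\rceil-1$ cannot be lowered unless $\mathrm{P}=\mathrm{NP}$. Up to the bisection tolerance, the guarantee holds for every convex penalty. We also prove exact polynomial-time computability for high-dimensional Gaussian designs when the penalty has the usual order.
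\end{abstract}

\begin{IEEEkeywords}
Conformal prediction, lasso, homotopy, leverage, bisection, NP-hardness
\end{IEEEkeywords}

\section{Introduction}
Full conformal prediction turns a regression method into a prediction set with guaranteed finite-sample coverage \cite{vovk2005,lei2018}. It assumes only that the samples are exchangeable, and it uses every sample both for fitting and for calibration. A candidate response is attached to the test point and the model is refitted. The candidate is kept unless its residual is among the largest.

The difficulty is computational, since the definition calls for one fit per real number. Ridge regression has a closed form \cite{nouretdinov2001}. For the lasso \cite{tibshirani1996}, Lei \cite{lei2019} gave an exact homotopy that follows the piecewise linear solution as the candidate moves; a related method adds one observation to a fitted lasso \cite{garrigues2008}. The cost is proportional to the number of linear pieces. No polynomial bound on that number is available, and the regularization path of the lasso is known to be exponentially long in the worst case \cite{mairal2012}.

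Several methods avoid the path by computing a different set. They discretize the response \cite{chen2018}, use approximate minimizers \cite{ndiaye2019}, inflate the residuals by a stability bound \cite{ndiaye2022,raza2026}, or rely on exact or approximate leave-one-out fits \cite{barber2021,cong2026}. Ndiaye and Takeuchi \cite{ndiaye2023} locate the endpoints of the original set by bisection, under the assumption that it is an interval. Lei \cite{lei2019} proved this assumption for the elastic net with a large enough ridge term, by comparing the slopes of the residuals. To our knowledge two questions have remained open. Can the full conformal set of the lasso always be computed in polynomial time? If not, how closely can it be enclosed?

In this paper we answer both. The first answer is no, unless $\mathrm{P}=\mathrm{NP}$. For the second, we show that the rank of the test residual is monotone along the path up to an integer error smaller than the leverage. Bisection with a shifted threshold is therefore valid without the interval assumption, and a matching hardness theorem shows that the shift is optimal. The closest hardness result that we know concerns a different task, choosing the lasso penalty on validation data \cite{sharma2026}.

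Section II defines the problem. Section III gives the algorithm and the lower bound. Section IV treats random data, and Section V concludes. The theorems are proved in the Appendix.

\emph{Notations}: Bold capitals are matrices and bold lower case letters are vectors. The norm $\|\cdot\|$ is Euclidean or spectral, and $\|\cdot\|_\infty$ is the maximum norm or the matrix norm it induces. We write $\be_j$ for a coordinate vector, $\bone$ for the all-ones vector, and $u_+=\max\{u,0\}$. For $\C\subseteq\R$, $\conv\C$ is its convex hull and $|\C|$ is its Lebesgue measure. Polynomial time refers to the binary length of rational input.

\section{Problem formulation}
\subsection{Penalized least squares with a trial response}
The training data are $\bX\in\R^{n\times p}$ and $\by\in\R^n$, and the test point is $\bx\in\R^p$. Let $\rho\ge0$ and let $g$ be a proper closed convex function. A \emph{fit} at the trial response $t$ is a minimizer $\bw(t)$ of
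\begin{equation}\label{eq:fit}
\tfrac12\|\by-\bX\bw\|^2+\tfrac12(t-\bx^T\bw)^2+\tfrac\rho2\|\bw\|^2+g(\bw).
\end{equation}
We assume that minimizers exist, both with and without the second term. The lasso has $\rho=0$ and $g=\lambda\|\cdot\|_1$ with $\lambda>0$. The residuals
\[
\br(t)=\by-\bX\bw(t),\qquad \tau(t)=t-\bx^T\bw(t)
\]
are the same for all minimizers, by strict convexity of the loss. Let $t_0$ be the prediction at $\bx$ of a fit to the training data alone. That fit also minimizes (\ref{eq:fit}) at $t_0$, so $\tau(t_0)=0$.

We call $g$ \emph{polyhedral} if $g(\bw)$ is the minimum of a linear function of auxiliary variables $\bz$, subject to linear inequalities in $(\bw,\bz)$ that are listed in the input. This covers the lasso, the elastic net, the fused lasso, the $\ell_{1,\infty}$ group lasso and linear constraints.

\subsection{Full conformal sets}
Define
\begin{equation}\label{eq:N}
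N(t)=\#\{i\le n:|r_i(t)|\ge|\tau(t)|\}
\end{equation}
and, for an integer $j$,
\[
\C_j=\{t\in\R:N(t)\ge j\}.
\]
Note that $N(t_0)=n$ and that $\C_j=\R$ for $j\le0$. The full conformal set at level $\alpha\in(0,1)$ is $\C_k$, where
\[
k=\lfloor\alpha(n+1)\rfloor .
\]
We assume $k\ge1$. Let $Y$ be the response at $\bx$. If the $n+1$ samples are exchangeable and $\rho,g$ are fixed in advance, then \cite{vovk2005,lei2018}
\begin{equation}\label{eq:cover}
\Prob(Y\in\C_j)\ge1-\frac{j}{n+1},\qquad 0\le j\le n.
\end{equation}
Equality holds if the $n+1$ absolute residuals at $t=Y$ are almost surely distinct.

\subsection{Leverage and rank error}
Let $\bH=\bX^T\bX+\rho\bI$. The \emph{leverage} $\kappa$ is the least nonnegative constant with
\begin{equation}\label{eq:kappa}
(\bx^T\bv)^2\le\kappa\,\bv^T\bH\bv\quad\text{for all }\bv,
\end{equation}
and $\kappa=\infty$ if there is none. Thus $\kappa=\bx^T\bH^{-1}\bx$ when $\bH$ is invertible. By the Sherman--Morrison formula, the diagonal entry of the test point in the ridge hat matrix of all $n+1$ points is $h=\kappa/(1+\kappa)$, with $h=1$ if $\kappa=\infty$. Put
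\begin{equation}\label{eq:s}
s=\max\{\lceil\kappa\rceil-1,\,0\}.
\end{equation}

An interval $\I$ has \emph{rank error at most $j$} if
\begin{equation}\label{eq:rankerr}
\C_k\subseteq\I\subseteq\conv\C_{k-j}.
\end{equation}
The first inclusion preserves the coverage guarantee. The second compares $\I$ with the conformal set at level $\alpha-j/(n+1)$. We seek the least rank error attainable in polynomial time.

\section{Computing the conformal set}
\subsection{Optimality condition}
A fit is characterized by
\begin{equation}\label{eq:kkt}
\bX^T\br(t)+\tau(t)\bx-\rho\bw(t)\in\partial g(\bw(t)).
\end{equation}
Let $t<t'$, and let $\Delta$ denote the increment from $t$ to $t'$. We have $\bX\Delta\bw=-\Delta\br$ and $\bx^T\Delta\bw=\Delta t-\Delta\tau$. Monotonicity of $\partial g$ therefore gives
\[
\Delta\bw^T\bH\Delta\bw\le\Delta\tau\,\bx^T\Delta\bw=\Delta\tau(\Delta t-\Delta\tau).
\]
The left side is nonnegative, so $0\le\Delta\tau\le\Delta t$. If $\kappa<\infty$, then (\ref{eq:kappa}) yields $\Delta\bw^T\bH\Delta\bw\le\kappa(\Delta\tau)^2$, and then $\bx^T\Delta\bw\le\kappa\Delta\tau$. Hence
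\begin{align}
\|\Delta\br\|^2&\le\kappa\,(\Delta\tau)^2,\label{eq:energy}\\
\Delta\tau\le\Delta t&\le(1+\kappa)\Delta\tau.\label{eq:bilip}
\end{align}
These inequalities use (\ref{eq:kappa}) only for $\bv=\Delta\bw$.

\subsection{Near monotonicity of the rank}
As $t$ moves away from $t_0$, $|\tau(t)|$ does not decrease. A training residual can overtake it only by moving farther, and (\ref{eq:energy}) limits how many can do so. The limit holds however many linear pieces lie between the two trial responses.

\begin{thm}\label{thm:mono}
Let $\kappa<\infty$. If $t$ lies between $t_0$ and $t'$, then
\begin{equation}\label{eq:mono}
N(t')\le N(t)+s.
\end{equation}
Consequently $\conv\C_j\subseteq\C_{j-s}$ for every $j$. If $\kappa\le1$, then $\C_k$ is an interval.
\end{thm}

The proof is in Appendix A. For the lasso and the elastic net, the last assertion can also be obtained from the slope comparison of \cite{lei2019} and the Cauchy--Schwarz inequality. The use of (\ref{eq:mono}) is that it still applies when the set is disconnected.

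\subsection{Bisection algorithm}
Algorithm \ref{alg:1} is the bisection of \cite{ndiaye2023} with the threshold lowered from $k$ to $k-s$. The function $N$ may cross this threshold many times. By Theorem \ref{thm:mono}, any one crossing is a valid endpoint.

\begin{algorithm}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$t_0$; a point $b>t_0$ with $N(b)<k-s$; a tolerance $\varepsilon>0$}
\Output{$a<b$ with $N(a)\ge k-s>N(b)$}
$a\leftarrow t_0$\;
\While{$b-a>\varepsilon$}{
  $t\leftarrow(a+b)/2$\;
  Solve (\ref{eq:fit}) and evaluate $N(t)$\;
  \eIf{$N(t)\ge k-s$}{$a\leftarrow t$\;}{$b\leftarrow t$\;}
}
\caption{Search for the right endpoint. The left endpoint is symmetric.}
\label{alg:1}
\end{algorithm}

\begin{thm}\label{thm:alg}
(a) Let $g$ be convex and $k-s>\kappa$, and set
\[
R=\frac{(1+\kappa)\|\br(t_0)\|}{\sqrt{k-s}-\sqrt\kappa}.
\]
For any $\varepsilon>0$, $1+2\lceil\log_2(1+R/\varepsilon)\rceil$ fits suffice to find an interval $\I$ with
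\[
\C_k\subseteq\I\subseteq\conv\C_{k-s}+[-\varepsilon,\varepsilon].
\]
(b) If $g$ is polyhedral and $\kappa<\infty$, an interval with rank error at most $s$ can be found in polynomial time. For $\kappa\le1$ this interval is exactly $\C_k$.
\end{thm}

Appendix B gives the proof, including the starting point $b$ and the rounding that removes $\varepsilon$ in part (b).

\subsection{Matching lower bound}
The next theorem shows that Theorem \ref{thm:alg}(b) is optimal for every value of $s$.

\begin{thm}\label{thm:hard}
Fix integers $s,q\ge1$ and rationals $\alpha,\delta\in(0,1)$. Consider lasso instances with $\lambda=1$, with $s<\kappa<s+\delta$, and with $\bX^T\bX$ of condition number at most $1+\delta$. On these instances the following hold.
\begin{enumerate}
\item[(a)] It is NP-hard to find an interval $\I\supseteq\C_k$ with
\[
|\I|\le2^{n^q}\,|\conv\C_{k-s+1}|.
\]
In particular, rank error $s-1$ is NP-hard to attain. It is also NP-hard to approximate $|\conv\C_k|$ within a factor $2^{n^q}$.
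\item[(b)] It is coNP-hard to decide whether $\C_k$ is an interval.
\item[(c)] It is \#P-hard to compute $|\C_k|$.
\item[(d)] The set $\C_k$ can have at least $2^{p/4-3}$ components. Under the Exponential Time Hypothesis, none of the problems in (a)--(c) is solvable in time $2^{o(p)}$ times a polynomial in the input length.
\end{enumerate}
\end{thm}

The reduction is in Appendix C. In it, $s$ training residuals have almost the same magnitude as the test residual. The other features read binary digits from the test residual and evaluate a Boolean formula on them, and the result decides which magnitude is larger. Table \ref{tab:1} collects the bounds.

\begin{table}
\centering
\begin{tabular}{|c|c|c|}
\hline
Leverage & Exact set $\C_k$ & Best rank error\\
\hline
$\kappa\le1$, that is, $h\le1/2$ & polynomial & $0$\\
\hline
$1<\kappa\le2$ & \#P-hard length & $1$\\
\hline
$s<\kappa\le s+1$, $s\ge1$ & \#P-hard length & $s$\\
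\hline
\end{tabular}
\caption{Worst-case complexity for the lasso. The last column refers to polynomial time and assumes $\mathrm{P}\ne\mathrm{NP}$.}
\label{tab:1}
\end{table}

\section{Guarantees for random data}
\subsection{Exchangeable samples}
Let $\I$ be the interval of Theorem \ref{thm:alg}(b), with $\I=\R$ if $\kappa=\infty$.

\begin{cor}\label{cor:exch}
For exchangeable samples,
\[
\Prob(Y\in\I)\ge1-\alpha,\qquad
\Prob(\I=\C_k)\ge1-\frac{2p}{n+1}.
\]
If the absolute residuals at $Y$ are almost surely distinct, then for each integer $j\ge0$,
\[
\Prob(Y\in\I)\le1-\alpha+\frac{2j+1}{n+1}+\Prob(s>j).
\]
\end{cor}

The two coverage bounds follow from (\ref{eq:cover}) and $\C_k\subseteq\I\subseteq\C_{k-2s}$. For the remaining bound, the diagonal entries of the hat matrix are exchangeable and sum to at most $p$. Markov's inequality gives $\Prob(h>1/2)\le2p/(n+1)$.

More can be said when the feature vectors are independent centered Gaussians with a common nonsingular covariance. Then $\bx^T(\bX^T\bX)^{-1}\bx$ has the law of a ratio $\chi^2_p/\chi^2_{n-p+1}$ of independent variables. If $p/n\to\zeta<1$, it tends to $\zeta/(1-\zeta)$ in probability. Whatever the responses are, the rank error is therefore bounded with probability tending to one, and it is zero when $\zeta<1/2$.

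\subsection{High-dimensional lasso}
For $p>n$ a ridge term gives $\kappa\le\|\bx\|^2/\rho$, but the plain lasso typically has $\kappa=\infty$. It is still tractable for typical designs, because it is enough to control the leverage along a sparse part of the path.

\begin{thm}\label{thm:hd}
Let $\bX$ and $\bx$ have independent standard Gaussian entries, with $p\ge4n$ and $k>576\ln p$. With probability at least $1-2/p-3e^{-n/64}$, the following holds for all $\by$ and all positive $\lambda\ge64\|\by\|\sqrt{\ln p}$. The lasso set $\C_k$ is an interval, and Algorithm \ref{alg:1} is valid with $s=0$.

The same conclusion holds for any data satisfying the deterministic conditions (\ref{eq:rip})--(\ref{eq:par}) below. For rational data satisfying them, $\C_k$ is computable exactly in polynomial time.
\end{thm}

The proof is in Appendix D. It assumes neither a linear model nor sparsity of the regression function. For responses with bounded second moment, the lower bound on $\lambda$ has the customary order $\sqrt{n\ln p}$. We have not optimized the constants.

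\section{Conclusion}
Exact full conformal prediction with the lasso is polynomial up to hat value $1/2$ and hard immediately above it. Above this threshold, the least rank error attainable in polynomial time is $\lceil\kappa\rceil-1$ unless $\mathrm{P}=\mathrm{NP}$, and bisection attains it. The resulting interval keeps the finite-sample coverage guarantee.

The lower bound is a worst-case statement, and its instances use numbers with polynomially many bits and exponentially different sizes. We leave open the average-case complexity for $p>n$ when the penalty is smaller than in Theorem \ref{thm:hd}.

\section{Appendix}
\subsection{Proof of Theorem \ref{thm:mono}}
The function $\tau$ is nondecreasing and vanishes at $t_0$. Hence
\[
\sigma:=|\tau(t')-\tau(t)|=|\tau(t')|-|\tau(t)|.
\]
Suppose that $j\ge1$ indices are counted in (\ref{eq:N}) at $t'$ but not at $t$. Each of them satisfies
\[
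|r_i(t')-r_i(t)|\ge|r_i(t')|-|r_i(t)|>\sigma .
\]
By (\ref{eq:energy}), $j\sigma^2<\|\Delta\br\|^2\le\kappa\sigma^2$. So $j<\kappa$, which gives $j\le s$ and proves (\ref{eq:mono}). Every point in the convex hull of a set of reals lies between $t_0$ and some point of that set. The other assertions follow. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:alg}}
Put $K=k-s$. We use Theorem \ref{thm:mono} only through the implication
\begin{equation}\label{eq:P}
N(t)<K\ \Longrightarrow\ N(t')<k
\end{equation}
for $t$ between $t_0$ and $t'$. We treat the right endpoint; the left one is symmetric.

\subsubsection{Convex penalties}
If $N(t)\ge K$, then (\ref{eq:energy}) gives
\[
\sqrt K\,|\tau(t)|\le\|\br(t)\|\le\|\br(t_0)\|+\sqrt\kappa\,|\tau(t)|,
\]
and so $|t-t_0|\le R$ by (\ref{eq:bilip}). Start Algorithm \ref{alg:1} from $b=t_0+R+\varepsilon$. It stops after $\lceil\log_2(1+R/\varepsilon)\rceil$ fits with $a\in\C_K$ and $b\le a+\varepsilon$. By (\ref{eq:P}), $\C_k$ has no point in $[b,\infty)$. Take $b$ as the endpoint. One further fit is needed to find $t_0$.

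\subsubsection{Polyhedral penalties}
The number $s$ is found by linear algebra. If $K\le0$, return $\R$. Otherwise, note that (\ref{eq:fit}) is a convex quadratic program, so $t_0$ and $N(t)$ for rational $t$ can be computed exactly in polynomial time \cite{kozlov1980}.

Fix an index $i$, a sign $\sigma$, and a subset of the inequalities that define $g$. Require these inequalities to be tight and the multipliers of all others to vanish. The Karush--Kuhn--Tucker conditions, together with $\sigma r_i\ge\tau$ and $\sigma r_i\ge-\tau$, then define a polyhedron in $t$, $\bw$, $\bz$ and the multipliers. Its projection on the $t$-axis is empty or a closed interval. The finite endpoints are optimal values of linear programs of polynomial size, so they have polynomial bit length \cite[Ch.~10]{schrijver1986}.

The set $\{t:|r_i(t)|\ge|\tau(t)|\}$ is the union of these finitely many intervals. Hence $\C_K$ is closed. Moreover, there is an integer $\beta$, given by a fixed polynomial in the input length, such that $|t_0|\le2^\beta$ and $N$ is locally constant outside
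\[
\mathcal Q=\{u/v:\ u,v\in\mathbb Z,\ |u|\le2^\beta,\ 1\le v\le2^\beta\}.
\]

If $N(2^\beta+1)\ge K$, then $\C_K\supseteq(2^\beta,\infty)$, and we return the endpoint $+\infty$. Otherwise run Algorithm \ref{alg:1} with $b=2^\beta+1$ and $\varepsilon=2^{-2\beta-1}$. It uses $O(\beta)$ fits. The final $[a,b]$ meets $\mathcal Q$, since $N(a)\ne N(b)$. It contains only one point $t_*$ of $\mathcal Q$, since such points are at least $2^{-2\beta}$ apart. Continued fractions find $t_*$ in polynomial time \cite[Ch.~6]{schrijver1986}.

The function $N$ is constant on $[a,t_*)$ and $\C_K$ is closed, so $t_*\in\C_K$. Thus $t_*<b$, and $N<K$ on $(t_*,b]$. By (\ref{eq:P}), $\C_k$ has no point beyond $t_*$. Returning $t_*$ gives (\ref{eq:rankerr}) with $j=s$. When $s=0$, Theorem \ref{thm:mono} gives $\conv\C_k=\C_k$, so $\I=\C_k$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:hard}}
Let $\varphi$ be a formula in conjunctive normal form with $m$ variables and $\ell$ clauses, each of at most three literals. We may assume that unit clauses force its last two variables to be $1$ and $0$. Appending two such variables does not change the number $\#\varphi$ of satisfying assignments. In particular, the all-zero and all-one assignments do not satisfy $\varphi$.

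We first evaluate $\varphi$ by a network with one real input, using the standard device of bit extraction \cite{bartlett1998}. We then embed the network in a lasso. Geometrically decreasing scales suppress the feedback from later gates to earlier ones, as in the simulation of circuits by quadratic programs in \cite{fearnley2024}.

\subsubsection{The network}
A gate is the positive part of an affine function of the input $\xi$ and of earlier gates. Let $\theta=2^{-2m-3}$. For $i=1,\dots,m$, use two gates to form
\begin{align*}
\pi_i&=(v_i)_+-(v_i-1)_+,\quad\text{where}\\
v_i&=\theta^{-1}\Big(\xi-1-\sum_{l<i}2^{-l}\pi_l-2^{-i}\Big).
\end{align*}
Represent variable $i$ by the gate $(2\pi_i-1)_+$ and its negation by the gate $(1-2\pi_i)_+$. Each clause has the gate $(1-S)_+$, where $S$ is the sum of its literal gates. Let $G=(1-S')_+$, where $S'$ is the sum of the clause gates. The output is $3G-\xi$. Counting the output, there are $p=4m+\ell+2$ nodes.

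For $0\le j<2^m$ let
\[
\mathcal K_j=[\,1+j2^{-m}+\theta,\ 1+(j+1)2^{-m}\,].
\]
The network has three properties.
\begin{enumerate}
\item[(G1)] On $\mathcal K_j$, $G$ is the truth value of $\varphi$ at the binary digits of $j$. Indeed, induction on $i$ shows that $v_i\ge1$ if the $i$th most significant digit is $1$, and $v_i\le0$ if it is $0$.
\item[(G2)] $G=0$ outside $(1,2)$. There all $\pi_i$ equal $0$ or all equal $1$.
\item[(G3)] If $\varphi$ is unsatisfiable, then $G=0$ everywhere. Indeed, $G>0$ forces a positive literal gate in every clause, and the two literal gates of a variable are never both positive.
\end{enumerate}

Order the nodes as they were defined. Their values satisfy
\[
\bz=\Phi(\bW\bz+\bb+\xi\ba),\qquad z_p=3G-\xi .
\]
Here $\bW$ is strictly lower triangular, and $\Phi$ takes the positive part of the first $p-1$ coordinates and leaves the last unchanged. Let $\omega\ge2$ be the least integer that bounds $\|\bW\|_\infty$, $\|\bW^T\|_\infty$, $\|\ba\|_\infty$ and $\|\bb\|_\infty$.

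Let $\Psi(\bv)$ be the unique solution of $\bz=\Phi(\bW\bz+\bv)$. Then $\Psi(\mathbf 0)=\mathbf 0$. By forward substitution, $\Psi$ is Lipschitz in the maximum norm with constant $1+\omega+\dots+\omega^{p-1}\le\omega^p$.

\subsubsection{The lasso instance}
Choose $n$ by
\[
n+1=\left\lceil\frac{(s+1)(p+1)}{\alpha(1-\alpha)}\right\rceil .
\]
Then $k\ge2s$ and $n-k\ge(s+1)p$. Define
\begin{gather*}
\eta=\delta/8,\quad \nu=s+\eta^2,\quad \gamma=\nu/\eta^2,\quad R_0=10p/\eta,\\
T=2^{2m+6+2n^q}(s+2)R_0,\qquad
\mu=\frac1{16\gamma pT\omega^{p+2}},
\end{gather*}
and
\begin{gather*}
\bD=\operatorname{diag}(\mu,\mu^2,\dots,\mu^p),\qquad
\bL=\gamma\bD\bW\bD^{-1},\\
\bB=\eta(\bI-\bL),\qquad \bc=\bone+\nu\bD\bb .
\end{gather*}
The training data consist of three parts:
\begin{itemize}
\item $s$ copies of the block $\bI$, each with response vector $4T\be_p$. The last row of each copy is called a \emph{witness}.
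\item The block $\bB$, with response vector $4T\bB\be_p+\bB^{-T}\bc$.
\item $n-(s+1)p$ zero rows. Of these, $s$ have response $R_0$, $k-s$ have response $3T$, and the rest have response $0$.
\end{itemize}
Thus $\bH=s\bI+\bB^T\bB$ and $\bX^T\by=4T\bH\be_p+\bc$. The test point is
\[
\bx=\bH\be_p+(\nu/T)\bD\ba .
\]
All these numbers are rational and computable in polynomial time.

The absolute row and column sums of $\bL$ are at most $\gamma\mu\omega\le1/2$. Hence
\begin{equation}\label{eq:B}
\|\bL\|\le\tfrac12,\qquad\|\bB\|\le\tfrac32\eta,\qquad\|\bB^{-1}\|\le2/\eta .
\end{equation}
So the eigenvalues of $\bH$ lie in $[s,s+\delta]$, as required. Also,
\begin{equation}\label{eq:small}
\max\{\nu\|\bD\ba\|,\ \nu\|\bD\bb\|\}\le\nu\mu p\omega\le\eta^2/16 .
\end{equation}
Since $\bL\be_p=\mathbf 0$, we have $H_{pp}=\nu$ and
\[
\kappa=\nu+\frac{2\nu}{T}(\bD\ba)_p+\frac{\nu^2}{T^2}(\bD\ba)^T\bH^{-1}\bD\ba .
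\]
By (\ref{eq:small}), $|\kappa-\nu|<\eta^2$. Therefore $s<\kappa<s+\delta$.

By (\ref{eq:bilip}), $t\mapsto\tau(t)$ is an increasing bijection of $\R$. We use $\tau$ as the parameter and write
\[
\xi=\tau/T,\qquad \bw=(4T+\tau)\be_p+\bd .
\]
Condition (\ref{eq:kkt}) becomes
\begin{equation}\label{eq:kktd}
\bone+\nu\bD(\bb+\xi\ba)-\bH\bd\in\partial\|\bw\|_1 .
\end{equation}
For each $\tau$ it has a unique solution, because $\bH$ is positive definite. Every witness has residual $-(\tau+d_p)$.

\subsubsection{The other nonzero rows}
The right side of (\ref{eq:kktd}) lies in $[-1,1]^p$. With (\ref{eq:small}) and $\|\bH^{-1}\|\le1$, this gives
\[
\|\bd\|\le3p+|\tau|/4\quad\text{for all }\tau .
\]
The identity rows that are not witnesses have residuals $-d_j$ with $j<p$. The block $\bB$ has residual vector $\bB^{-T}\bc-\eta\tau\be_p-\bB\bd$. By (\ref{eq:B}), $\|\bc\|\le2p$ and $\eta\le1/8$, all these residuals have magnitude at most
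\[
4p/\eta+|\tau|/8+\|\bd\|\le5p/\eta+|\tau|/2 .
\]
None of these rows is therefore counted by $N$ when $|\tau|>R_0$.

\subsubsection{The lasso simulates the network}
Expanding $\bB^T\bB=\eta^2(\bI-\bL-\bL^T(\bI-\bL))$ gives
\begin{equation}\label{eq:H}
\bH=\nu\bD(\bI-\bW-\bE)\bD^{-1},
\end{equation}
where $\bE=\bD^{-2}\bW^T\bD^2(\bI-\gamma\bW)$. The $(i,j)$ entry of $\bD^{-2}\bW^T\bD^2$ is $\mu^{2(j-i)}W_{ji}$, which vanishes unless $j>i$. Hence
\[
\|\bE\|_\infty\le2\gamma\omega^2\mu^2,\qquad
\omega^p\|\bE\|_\infty\le\mu/8 .
\]

Let $|\tau|\le3T$, so that $\|\bb+\xi\ba\|_\infty\le4\omega$. The map $\bv\mapsto\Psi(\bb+\xi\ba+\bE\bv)$ is a contraction with constant at most $\mu/8$. Its fixed point $\tilde\bz$ satisfies
\begin{equation}\label{eq:close}
\|\tilde\bz\|_\infty\le8\omega^{p+1},\qquad
\|\tilde\bz-\bz\|_\infty\le\mu\omega^{p+1}\le1/T .
\end{equation}

We claim that $\bd=\bD\tilde\bz$ solves (\ref{eq:kktd}). For this vector, $\|\bd\|\le8p\mu\omega^{p+1}\le1/\gamma$. Since $\|\bx\|\le s+2\le\gamma$, we obtain
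\begin{equation}\label{eq:dsmall}
|d_p|\le1,\qquad|\bx^T\bd|\le1 .
\end{equation}
Put $\bu=(\bW+\bE)\tilde\bz+\bb+\xi\ba$. Then $\tilde\bz=\Phi(\bu)$ and $\|\bu\|_\infty\le16\omega^{p+2}$, so $\nu\mu\|\bu\|_\infty\le1$. By (\ref{eq:H}), the left side of (\ref{eq:kktd}) is $\bone+\nu\bD(\bu-\tilde\bz)$. Consider its $j$th entry.
\begin{itemize}
\item If $j<p$ and $u_j>0$, it equals $1$, and $w_j=\mu^ju_j>0$.
\item If $j<p$ and $u_j\le0$, it equals $1+\nu\mu^ju_j\in[0,1]$, and $w_j=0$.
\item If $j=p$, it equals $1$, and $w_p\ge T-1>0$.
\end{itemize}
This proves the claim.

Suppose that $R_0<|\tau|\le3T$. By (\ref{eq:dsmall}), the witnesses are counted exactly when $\tau\tilde z_p\ge0$. If $G=0$, then $|\tilde z_p+\tau/T|\le1/T$ by (\ref{eq:close}), so $\tau\tilde z_p<0$. If $G=1$, then $1<\xi<2$ by (G2), and $\tilde z_p\ge1-1/T>0$. Taking the zero rows into account, we find
\begin{equation}\label{eq:profile}
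\begin{array}{ll}
N\ge k&\text{if }|\tau|\le R_0,\\
N=k&\text{if }R_0<|\tau|\le3T\text{ and }G=1,\\
N=k-s&\text{if }R_0<|\tau|\le3T\text{ and }G=0,\\
N\le s\le k-s&\text{if }|\tau|>3T .
\end{array}
\end{equation}

\subsubsection{Parts (a) and (b)}
If $\varphi$ is unsatisfiable, then (G3) and (\ref{eq:profile}) give
\[
\C_k=\C_{k-s+1}=\{t:|\tau(t)|\le R_0\}.
\]
By (\ref{eq:bilip}) this is an interval of length at most $2(s+2)R_0$.

If $\varphi$ is satisfiable, then $\C_k$ contains $t_0$ and, by (G1), a point with $\tau>T$. By (G2) it omits the point with $\tau=T$. So it is not an interval, and
\[
|\conv\C_k|\ge T>2^{2n^q}\cdot2(s+2)R_0 .
\]
Each task in (a) or (b) therefore decides satisfiability.

\subsubsection{Part (c)}
For $|\tau|\le3T$,
\[
t=(1+x_p)\tau+4Tx_p+\bx^T\bd ,
\]
and $x_p>0$ by (\ref{eq:small}). By (\ref{eq:dsmall}), a $\tau$-interval in this range corresponds to a $t$-interval that is $1+x_p$ times as long, up to an additive error of $2$.

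In the parameter $\tau$, the set $\C_k$ consists of $[-R_0,R_0]$, the intervals $T\mathcal K_j$ for satisfying $j$, and a subset of $2^m$ gaps of length $\theta T$ each. Put $U=(1+x_p)T2^{-m}$. Then
\begin{align*}
\big||\C_k|-U\,\#\varphi\big|
&\le(1+x_p)(2R_0+2^m\theta T)+2(2^{m+1}+1)\\
&\le U/32+U/8+U/8<U/2 .
\end{align*}
Thus $\#\varphi$ is the integer nearest to $|\C_k|/U$. Computing $\#\varphi$ is \#P-hard \cite{valiant1979}.

\subsubsection{Part (d)}
Let $\varphi$ consist of the two unit clauses alone, so that $p=4m+4$. Its $2^{m-2}$ satisfying intervals $\mathcal K_j$ are separated by unsatisfying ones. Hence $\C_k$ has at least $2^{p/4-3}$ components.

In general $p=O(m+\ell)$. By the sparsification lemma, the Exponential Time Hypothesis excludes a $2^{o(m+\ell)}$ algorithm for satisfiability of such formulas \cite{ipz2001}. This proves the last assertion. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:hd}}
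Let $M=\|\bx\|_\infty$. The deterministic conditions are that, for some integer $m\ge1$,
\begin{gather}
\tfrac n4\|\bv\|^2\le\|\bX\bv\|^2\le4n\|\bv\|^2
\ \text{ for all $2m$-sparse }\bv,\label{eq:rip}\\
\|\bX^T\bu\|_\infty\ge\|\bu\|/4\ \text{ for all }\bu\in\R^n,\label{eq:quot}\\
8mM^2\le n,\quad k>144M^2,\quad m\lambda^2\ge16n\|\by\|^2.\label{eq:par}
\end{gather}

\subsubsection{Large test residuals}
Suppose that $M|\tau(t)|\ge\lambda/2$. By (\ref{eq:kkt}) and (\ref{eq:quot}),
\[
\|\br(t)\|\le4(\lambda+M|\tau(t)|)\le12M|\tau(t)| .
\]
Hence $N(t)\le144M^2<k$, and $t\notin\C_k$.

\subsubsection{Small test residuals}
Suppose that $M|\tau(t)|<\lambda/2$. By (\ref{eq:kkt}), $\bw(t)$ minimizes
\[
\tfrac12\|\by-\bX\bw\|^2-\tau(t)\bx^T\bw+\lambda\|\bw\|_1 .
\]
The last two terms have a nonnegative sum, so comparison with $\bw=\mathbf 0$ gives $\|\br(t)\|\le\|\by\|$.

On the support of $\bw(t)$, every entry of $\bX^T\br(t)$ has magnitude at least $\lambda/2$. If the support contained $m+1$ indices, (\ref{eq:rip}) and (\ref{eq:par}) would give
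\[
(m+1)\lambda^2/4\le4n\|\by\|^2\le m\lambda^2/4 ,
\]
which is false. So $\bw(t)$ is $m$-sparse.

Now let $t'\in\C_k$, and let $t$ lie between $t_0$ and $t'$. Then $M|\tau(t)|\le M|\tau(t')|<\lambda/2$. Thus $\Delta\bw$ is $2m$-sparse, and
\[
(\bx^T\Delta\bw)^2\le2mM^2\|\Delta\bw\|^2\le\|\bX\Delta\bw\|^2 .
\]
So (\ref{eq:energy}) holds for this pair with $\kappa=1$, and the argument of Appendix A gives $N(t)\ge N(t')\ge k$. Hence $\C_k$ is an interval, and (\ref{eq:P}) holds with $K=k$. For rational data, the polyhedral part of Appendix B then computes $\C_k$ exactly.

\subsubsection{Gaussian designs}
Take $m=\lfloor n/(128\ln p)\rfloor$. Since $n\ge k>576\ln p$, we have $m\ge n/(256\ln p)$. A union bound gives $M^2\le4\ln p$, except with probability $2/p$. In that event (\ref{eq:par}) holds.

We use the following bound \cite{davidson2001}. For a standard Gaussian $a\times b$ matrix with $a\ge b$, each of the events
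\[
\sigma_{\min}<\sqrt a-\sqrt b-u,\qquad
\sigma_{\max}>\sqrt a+\sqrt b+u
\]
has probability at most $e^{-u^2/2}$.

Apply it with $u=\sqrt n/4$ to each set of $2m\le n/16$ columns of $\bX$. There are at most $p^{2m}\le e^{n/64}$ such sets, so (\ref{eq:rip}) fails with probability at most $2e^{-n/64}$.

Apply it also to $\bX^T$ with $u=\sqrt p/4$. Except with probability $e^{-p/32}\le e^{-n/64}$, we get $\|\bX^T\bu\|\ge\sqrt p\,\|\bu\|/4$ for all $\bu$. This implies (\ref{eq:quot}). \hfill$\square$

\end{document}
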